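\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\card}{card}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Can local particle filters attain the Monte Carlo rate?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local particle filters admit error bounds that are uniform in time and in the model dimension, but already on the planar lattice the known rates are slower than any power of the number $N$ of particles. We show that this loss can be avoided in the models of Rebeschini and van Handel. We construct a recursive filter, with expected cost per step proportional to $N$ times the dimension, whose output on any set $J$ of sites coincides with $N$ independent samples from the exact filter outside an event of probability $O(\card J\,e^{-\beta N})$. No bounds on the observation densities are needed. Each particle is a point equipped with a small decision tree. With ordinary particles we obtain a polynomial rate whose exponent tends to $1/2$ as the interactions weaken, and we show that a filtering step based on ordinary samples alone cannot attain the exponent $1/2$.
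\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and background}

A particle filter tracks the conditional distribution of a hidden Markov process by updating a population of $N$ particles whenever an observation arrives. In low dimension its error is of order $N^{-1/2}$, uniformly in time. In high dimension the constant in this bound is exponentially large. Rebeschini and van Handel \cite{RvH15} showed that localization can remove the dependence on dimension, at the price of a much slower rate in $N$. The subject of this paper is whether that price has to be paid.

\subsection{Local filtering models}

We work in the setting of \cite{RvH15}. Let $G=(V,E)$ be a finite graph with distance $d$, fix an integer $r\ge1$, and put
\[
\cN(v)=\{w\in V:d(v,w)\le r\},\qquad \Delta=\max_{v\in V}\card\cN(v).
\]
The signal $(X_n)_{n\ge0}$ takes values in a product $\bbX=\prod_{v\in V}\bbX^v$ of Polish spaces and starts at a point $x_\star$. Given $X_{n-1}=x$, the coordinates $X_n^v$ are independent with laws $p^v(x,z^v)\psi^v(dz^v)$, where $p^v$ depends on $x$ only through $x^{\cN(v)}$. Given the signal, the observations $Y_n^v$ are independent with densities $g^v(X_n^v,\cdot)$.

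Define the probability measures
\[
\gamma_n^v(dz^v)\propto g^v(z^v,Y_n^v)\,\psi^v(dz^v),\qquad \gamma_n=\bigotimes_{v\in V}\gamma_n^v .
\]
The \emph{filter} $\pi_n$, that is, the law of $X_n$ given $Y_1,\dots,Y_n$, satisfies
\begin{equation}\label{eq:filter}
\pi_n(dz)\propto\gamma_n(dz)\int\prod_{v\in V}p^v(x,z^v)\,\pi_{n-1}(dx).
\end{equation}
As $p^v$ will always be bounded above and below, $\gamma_n$ is well defined for almost every observation sequence. We fix any such sequence; our bounds do not depend on it. Expectations refer to the randomness of the algorithm, and errors on $J\subseteq V$ are measured by
\[
\tn{\mu-\nu}_J=\sup_f\E[|\mu(f)-\nu(f)|^2]^{1/2},
\]
where $f$ ranges over measurable functions of $x^J$ with $|f|\le1$.

\subsection{The rate of the block particle filter}

The block particle filter resamples independently in each block $K$ of a partition of $V$. Suppose that
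\begin{equation}\label{eq:mix}
\varepsilon\le p^v(x,z^v)\le\varepsilon^{-1}\qquad\text{for all }v,x,z,
\end{equation}
and that $\kappa\le g^v\le\kappa^{-1}$ for some $\kappa>0$. Theorem 2.1 of \cite{RvH15} states that, for $\varepsilon$ close enough to $1$ and $J\subseteq K$,
\begin{equation}\label{eq:old}
\tn{\pi_n-\hat\pi_n}_J\le\alpha\card J\,\Big[e^{-\beta_1d(J,\partial K)}+\frac{e^{\beta_2\max_{K'}\card K'}}{\sqrt N}\Big],
\end{equation}
where $\partial K$ is the inner boundary of $K$. The proof requires, in particular, that $1-\varepsilon^{2\Delta}<1/(18\Delta^2)$. On the $q$-dimensional lattice, the best block size gives an error $e^{-c\log^{1/q}N}$ at most sites and $\log^{-1/q}N$ on average. The authors ask whether the first rate can be reached at every site, and suggest replacing blocks by a projection on Markov random fields \cite[Section 2.3.2]{RvH15}. They consider it likely that some loss relative to $N^{-1/2}$ is unavoidable \cite[Section 1.3]{RvH15}.

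In \cite{RvH14}, they weakened \eqref{eq:mix} to
\begin{equation}\label{eq:mix2}
\varepsilon q^v(x^v,z^v)\le p^v(x,z^v)\le\varepsilon^{-1}q^v(x^v,z^v),\qquad \delta\le q^v\le\delta^{-1},
\end{equation}
with $\delta>0$ arbitrary and $\varepsilon$ close to $1$, so that only the spatial interactions must be weak. The resulting bound has the form \eqref{eq:old}, with a possibly smaller power of $N$. Bertoli and Bishop address the block boundaries by cycling through partitions \cite{BB14a} and by enlarging the blocks \cite{BB14b}. The latter paper states a spatially homogeneous version of \eqref{eq:old}, with the details of the proof omitted. Blocking has also been applied to smoothing \cite{FS17}, parameter learning \cite{NI23} and likelihood estimation \cite{Nin26}. Any bound of the form \eqref{eq:old} sets the diameter of a block against its volume, and we are not aware of a recursive filter for these models with a better proven rate.

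The situation is different if one gives up recursiveness. Weakly coupled random fields can be sampled exactly by local versions of coupling from the past \cite{PW96,HS00,FFG02} and related methods \cite{FVY18,AJ22,LWY25}. Such samplers can be applied to the conditional law of the whole signal path. For Markov chain Monte Carlo and exact sampling of this kind in hidden Markov models, see \cite{MPRP02,WL16}. These methods return to past observations, and are set aside for that reason in \cite[Remark 1.1]{RvH15}.

\subsection{Contributions of this paper}

Our main result, Theorem \ref{thm:main}, gives a recursive filter that uses each observation once and satisfies
\[
\tn{\pi_n-\hat\pi_n}_J\le\frac1{\sqrt N}+2\big(\alpha\card J\,e^{-\beta N}\big)^{1/2}\qquad\text{for every }J\subseteq V .
\]
The leading term is optimal, including its constant. Once $N$ exceeds a multiple of $\log\card V$, the Monte Carlo rate holds even for functions of the entire state. The assumption on $g^v$ is removed, and the admissible size of $1-\varepsilon$ grows from order $\Delta^{-3}$ to order $\Delta^{-2}$. Theorem \ref{thm:spatial} gives the same bound under \eqref{eq:mix2}.

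The idea is to propagate random single-site updates that preserve $\pi_n$, in place of samples from $\pi_n$. The backward simulation that we use is the classical one of \cite{HS00,FFG02}. The new point is that it converts updates for $\pi_{n-1}$ into updates for $\pi_n$ exactly, and that it consumes on average fewer updates than it produces. No particle is therefore ever duplicated.

We also study ordinary particles. Theorem \ref{thm:mrf} supplies a projection on Markov random fields of the kind sought in \cite{RvH15}, and proves a polynomial rate at every site. Theorem \ref{thm:lower} shows that a step based only on a sample from $\pi_{n-1}$ does lose a power of $N$. In this sense the expectation expressed in \cite{RvH15} is correct for ordinary particles, although it fails in general.

\section{Main results and discussion}\label{sec:main}

\subsection{Decision particles}\label{sec:alg}

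For a finite list $\Lambda$ of sites, possibly with repetitions, write $|\Lambda|$ for its length and $\cN(\Lambda)=\bigcup_{u\in\Lambda}\cN(u)$. A \emph{particle} at $v$ is a pair $(\phi,\Lambda)$, where $\phi:\bbX\to\bbX^v$ is measurable and depends only on the coordinates in $\cN(\Lambda)$. A random particle is \emph{$\mu$-reversible} if the Markov kernel that replaces $x^v$ by $\phi(x)$ is reversible with respect to $\mu$.

Assume \eqref{eq:mix}. We describe how to build a particle for time $n$ from ``old'' particles for time $n-1$. Consider the following two random updates of a pair $(x,z)\in\bbX^2$, which represents $(X_{n-1},X_n)$. All variables $U$ are independent and uniform on $[0,1]$.

\medskip\noindent
\emph{Inner update at $w$.} Take an old particle $(\phi,\Lambda)$ at $w$, and let $x'$ be $x$ with $x^w$ replaced by $\phi(x)$. Move to $x'$ if
\begin{equation}\label{eq:inner}
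U_u\le p^u(x',z^u)/p^u(x,z^u)\qquad\text{for all }u\in\cN(w).
\end{equation}
We say that there is an \emph{alarm} at $u$ if $U_u>\varepsilon^2$.

\medskip\noindent
\emph{Outer update at $v$.} Draw $\zeta\sim\gamma_n^v$, and replace $z^v$ by $\zeta$ if
\begin{equation}\label{eq:outer}
U\le p^v(x,\zeta)/p^v(x,z^v).
\end{equation}
There is an alarm at $v$ if $U>\varepsilon^2$.

\medskip
A test without an alarm is passed whatever the value of $(x,z)$. This makes it possible to find the outcome of infinitely many inner updates, followed by one outer update, in finite time.

\medskip\noindent
\emph{Construction search at $v$.} Call the integers $t\le0$ \emph{slots}. Label the negative slots periodically by the sites of $V$, in some fixed order. Each negative slot holds an inner update at its site, and slot $0$ holds the outer update at $v$. To \emph{open} a slot is to draw its random variables and request the old particles that it uses. An opened slot sends a \emph{query} to every site of $\cN(u)$, for each of its alarms $u$ and each entry $u$ in the lists of its old particles. A query to $w$ opens the latest earlier slot labelled $w$, unless that slot is already open.

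Open slot $0$, and process the queries in order of creation until none remain. For any $z$, the opened slots can now be executed in increasing order, as every coordinate of $x$ that a slot reads is supplied by a slot that it queried. The new particle is $(\phi',\Lambda')$, where $\phi'(z)$ is the final value of $z^v$ and $\Lambda'$ lists the alarms of all opened slots.

\medskip
The value $\phi'(z)$ is either $\zeta$ or $z^v$. The choice is determined by $|\Lambda'|$ comparisons of the form \eqref{eq:inner} or \eqref{eq:outer}, in which the relevant coordinates of $x$ and $x'$ depend only on the outcomes of the earlier comparisons. We store $\phi'$ as the point $\zeta$ together with this binary decision tree. The old particles are then no longer needed. With probability $\varepsilon^2$ the tree is empty and the particle is just a point.

\medskip\noindent
\emph{Sampling search on $J$.} Now let a negative slot labelled $w$ hold a single particle $(\phi,\Lambda)$ for time $n$, and replace $x^w$ by $\phi(x)$. There are no alarms. Send one query from slot $0$ to each site of $J$, and proceed as above. The result is a point of $\prod_{v\in J}\bbX^v$.

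\subsection{Decision particle filter: the Monte Carlo rate}\label{sec:filter}

At times $n\le0$ there is an unlimited supply of the constant particles $(x_\star^v,\varnothing)$. At each time $n\ge1$, the \emph{decision particle filter} performs three steps.
\begin{enumerate}
\item At each site, build a \emph{stock} of $4N$ particles by construction searches. Answer each request at $w$ by the next unused particle in the stock of $w$ for time $n-1$.
\item Discard $Y_n$ and the stocks for time $n-1$.
\item Run $N$ sampling searches on $V$, drawing in the same way on the new stocks. Output the resulting points $\hat x_n(1),\dots,\hat x_n(N)$ and their empirical measure $\hat\pi_n$.
\end{enumerate}
A request to an exhausted stock of $w$ for time $k$ is answered by a \emph{blank}. Its map is the constant $x_\star^w$. Its list is generated afresh by a construction search at $w$ for time $k$ in which only the alarms are drawn and all requests are answered by blanks (by constant particles, at times $\le0$). This uses no observations. Its purpose is to make the pattern of requests insensitive to shortages.

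To measure cost, we count as one operation an arithmetic step, a memory access, a uniform draw, an evaluation of a local transition density, or a draw from $\gamma_n^v$. A point of $\bbX^v$ occupies one memory cell. If $\kappa\le g^v\le\kappa^{-1}$, a draw from $\gamma_n^v$ can be obtained from $p^v(x_\star,\cdot)\psi^v$ by rejection in a bounded expected number of trials.

\begin{thm}\label{thm:main}
Suppose that \eqref{eq:mix} holds with $1-\varepsilon^2\le1/(24\Delta^2)$. There are constants $0<\alpha,\beta<\infty$, depending only on $\Delta$, with the following property. For all $n,N\ge1$, the output of the decision particle filter can be coupled with independent samples $\xi(1),\dots,\xi(N)$ from $\pi_n$ so that, for every $J\subseteq V$,
\begin{equation}\label{eq:couple}
\PP\big[\hat x_n^J(i)\ne\xi^J(i)\text{ for some }i\le N\big]\le\alpha\card J\,e^{-\beta N}.
\end{equation}
In particular,
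\begin{equation}\label{eq:rate}
\tn{\pi_n-\hat\pi_n}_J\le\frac1{\sqrt N}+2\big(\alpha\card J\,e^{-\beta N}\big)^{1/2}.
\end{equation}
The expected running time and memory in each time step are at most $\alpha N\card V$.
\end{thm}

\begin{rem}
No random probability measure $\hat\pi$ with $N$ atoms can improve the leading term when the marginal of $\pi_n$ on $J$ is nonatomic. Indeed, split $\prod_{v\in J}\bbX^v$ into cells $A_1,\dots,A_m$ of mass $1/m$, and let $f$ have independent random signs on the cells. The average of $|\hat\pi(f)-\pi_n(f)|^2$ over the signs is $\sum_j\hat\pi(A_j)^2-1/m\ge1/N-1/m$. Hence $\tn{\pi_n-\hat\pi}_J\ge N^{-1/2}$.
\end{rem}

To allow strong dependence in time, we build the stocks for time $n$ from those for time $n-T$, with a fixed lag $T$. The corresponding updates are given in Section \ref{sec:spatial}.

\begin{thm}\label{thm:spatial}
For every $0<\delta<1$ there exist $T\in\mathbb N$ and $\varepsilon_0<1$, depending only on $\delta$ and $\Delta$, such that the following holds. Under \eqref{eq:mix2} with $\varepsilon\ge\varepsilon_0$, the filter with lag $T$ satisfies all conclusions of Theorem \ref{thm:main}, with $\alpha,\beta$ depending only on $\delta$ and $\Delta$. It retains only the last $T$ observations.
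\end{thm}

\subsection{Ordinary particles: polynomial rates}\label{sec:ord}

We now consider filters that remember nothing but $N$ points of $\bbX$. For a probability measure $\mu$ on $\bbX$ and a nonempty set $A\subseteq V$, define
\[
W_A^\mu(z)=\sum_{B\subseteq A}(-1)^{\card(A\setminus B)}\log\int\prod_{w\in B}p^w(x,z^w)\,\mu(dx).
\]
By M\"obius inversion, \eqref{eq:filter} reads $\pi_n\propto\exp(\sum_AW_A^{\pi_{n-1}})\gamma_n$. Truncating this potential gives a genuine Markov random field. It thus avoids the inconsistency of truncated conditional distributions that was the obstacle in \cite[Section 2.3.2]{RvH15}.

Let $\ell(A)$ be the smallest size of a set that contains $A$ and is connected by steps of length at most $r$. Define $L,K,m,c_A$ by
\begin{gather*}
L=\log(6e\Delta),\qquad (\varepsilon^{-1}-1)\,e^{K\Delta+2\Delta+2}=\frac1{4\Delta},\\
m=\Big\lfloor\frac{\log N}{2(K+L+3)}\Big\rfloor,\qquad c_A=\tfrac14e^{-K\ell(A)-2\card A}.
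\end{gather*}
Write $[s]_A$ for the point of $[-c_A,c_A]$ nearest to $s$. The \emph{Markov field particle filter} starts at $\hat\pi_0=\delta_{x_\star}$, and takes for $\hat\pi_n$ the empirical measure of $N$ independent samples from
\begin{equation}\label{eq:mrf}
\mu_n\propto\exp\Big(\sum_{A:\,\ell(A)\le m}\big[W_A^{\hat\pi_{n-1}}\big]_A\Big)\gamma_n .
\end{equation}

\begin{thm}\label{thm:mrf}
Suppose that \eqref{eq:mix} holds with $\varepsilon<1$ so close to $1$ that $K\ge L$. Then for all $n,N\ge1$ and $J\subseteq V$, the Markov field particle filter satisfies
\[
\tn{\pi_n-\hat\pi_n}_J\le257\card J\;N^{-\chi},\qquad
\chi=\frac{K}{2(K+L+3)}\ge\frac12-\frac{\Delta(L+3)}{2\log\frac1{1-\varepsilon}} .
\]
Its expected running time per step is $O(N^2\card V)$, with a constant depending only on $\Delta$.
\end{thm}

A loss of the same order in the exponent occurs in a single step, even with a perfect sample as input and unlimited computation.

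\begin{thm}\label{thm:lower}
Let $1/2\le\varepsilon<1$, $\lambda=1-\varepsilon$ and $N\ge1$. There is a model satisfying \eqref{eq:mix}, with $\Delta\le4$, $\card V\le8N$ and $1/2\le g^v\le2$, together with a time $n$, a function $|f|\le1$ of one site, and two observation sequences, such that the following holds. Any randomized estimator $\hat f$ that is given only the model, $Y_n$, and $N$ independent samples from $\pi_{n-1}$ satisfies
\[
\E|\hat f-\pi_n(f)|\ge\frac{\lambda^4}{7}\,N^{-\frac12+\frac1{33\log(1/\lambda)}}
\]
for one of the two sequences.
\end{thm}

In particular, a filter whose only memory is its output cannot satisfy \eqref{eq:couple}. To see this, apply \eqref{eq:couple} with $J=V$ at time $n-1$ and \eqref{eq:rate} at time $n$, and let $N\to\infty$. The filter in Theorem \ref{thm:main} must therefore carry more than its sample.

\subsection{Discussion}

\subsubsection{The threshold}
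Our results remain perturbative. Some threshold is to be expected because of phase transitions \cite[Section 2.3.1]{RvH15}, but we do not identify the sharp one, and we do not claim that the order $\Delta^{-2}$ is optimal. Theorem \ref{thm:mrf} needs $1-\varepsilon\le e^{-O(\Delta\log 2\Delta)}$, which is more restrictive than the condition in \cite{RvH15}.

\subsubsection{What the algorithms require}
The block particle filter only simulates from $p^v$, whereas our filters evaluate it. In Theorem \ref{thm:spatial} a particle is stored as a program of bounded expected length that contains the older particles it uses; it is not reduced to a decision tree. We have not studied the practical performance of any of these algorithms.

\section{Outline of the proofs}

The proof of Theorems \ref{thm:main} and \ref{thm:spatial} has three steps. We first suppose that old particles are in unlimited supply. As alarms are rare, a search then behaves like a subcritical branching process. In Section \ref{sec:size} we prove an exponential moment bound for it that is reproduced from one time step to the next. Next, once the searches are known to terminate, coupling from the past shows that there is no bias at all (Section \ref{sec:exact}). It remains to account for the finite stocks. At a given site, the output consumes at most $2N$ particles on average and the next generation at most $4N/3$. A stock of size $4N$ therefore runs out with exponentially small probability, and a shortage is unlikely to affect distant outputs (Section \ref{sec:stock}).

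For Theorem \ref{thm:mrf}, a cluster expansion shows that $W_A^{\pi_n}$ decays like $e^{-K\ell(A)}$ and that the filter recursion contracts errors in the potential. The truncation error is then $e^{-Km}$ and the sampling error is $e^{(L+3)m}/\sqrt N$. In contrast with \eqref{eq:old}, both are exponential in the same quantity, which yields a polynomial rate.

For Theorem \ref{thm:lower}, an early observation creates faint correlations between one site and many distant ones. These are too small to be detected in the sample, but the last observation makes their effects add up.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:spatial}}

\subsection{Preliminaries}

The tests in \eqref{eq:inner} form a factorized Metropolis rule, as in \cite{MKK14}.

\begin{lem}\label{lem:metro}
Let $P$ be a kernel that is reversible for a finite measure $\mu$, and let $F_1,\dots,F_k$ be bounded positive functions. Propose $x'\sim P(x,\cdot)$, and accept if $U_j\le F_j(x')/F_j(x)$ for all $j$. The resulting kernel is reversible for $\prod_jF_j\cdot\mu$.
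\end{lem}

\begin{proof}
Accepted moves contribute the symmetric measure $\mu(dx)P(x,dx')\prod_j\min\{F_j(x),F_j(x')\}$, and rejected moves contribute a measure on the diagonal.
\end{proof}

We treat both theorems at once. Put $\gamma_k=\pi_k=\delta_{x_\star}$ for $k\le0$, so that \eqref{eq:filter} holds for all integers. Given a lag $T\ge1$ and a time $n\ge1$, write $\mathbf x=(x_0,\dots,x_{T-1})$ and $z=x_T$, and define
\[
\rho(d\mathbf x,dz)\propto\pi_{n-T}(dx_0)\prod_{k=1}^T\prod_{v\in V}p^v(x_{k-1},x_k^v)\,\gamma_{n-T+k}^v(dx_k^v).
\]
The $z$-marginal of $\rho$ is $\pi_n$. The same formula defines, for every $z$, a conditional law $\rho_z$ of $\mathbf x$. We will use only the following properties of the updates.
\begin{enumerate}
\item[(A)] An inner update at $w$ uses $T$ old particles at $w$ and changes only $\mathbf x^w$. If these particles are independent and $\pi_{n-T}$-reversible, it preserves $\rho_z$ for every $z$. The outer update at $v$ uses no particles, changes only $(\mathbf x^v,z^v)$, and is $\rho$-reversible.
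\item[(B)] An update at $w$ has alarms only at sites of $\cN(w)$. They occur independently of each other and of the old particles, with probabilities that do not depend on the observations and are at most $\eta$, where $24T\Delta^2\eta\le1$.
\item[(C)] The new value of $\mathbf x^w$ in an inner update, or of $z^v$ in an outer update, is determined by the content of the slot, by $z$, and by the current values of $\mathbf x$ at the queried sites. The map $\phi'$ produced by a search depends only on $z^{\cN(\Lambda')}$.
\end{enumerate}
The \emph{filter with lag $T$} is defined as in Section \ref{sec:filter}, except that the stocks for time $n$ are built from those for time $n-T$, and stocks and observations are kept until they have been used. In the setting of Theorem \ref{thm:main}, (A)--(C) hold with $T=1$ and $\eta=1-\varepsilon^2$: (A) follows from Lemma \ref{lem:metro}, and (B) and (C) hold by construction.

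An \emph{ideal particle} for time $n\le0$ is $(x_\star^v,\varnothing)$. For $n\ge1$, it is the result of a construction search in which each request is answered by a fresh, independent ideal particle for time $n-T$. We regard an ideal particle as carrying the full record of its construction. A sampling search is called ideal if its requests are answered by fresh, independent ideal particles. By (B), the list of a blank has the same law as the list of an ideal particle.

Let $b=11/10$. As in \cite[Lemma 4.3]{RvH15}, the triangle inequality shows that
\[
\|M\|=\max\Big\{\max_v\sum_wb^{d(v,w)/r}M_{vw},\ \max_w\sum_vb^{d(v,w)/r}M_{vw}\Big\}
\]
is submultiplicative on nonnegative matrices (with the convention $\infty\cdot0=0$). Set
\[
H_{vw}=\mathbf 1_{w\in\cN(v)},\qquad\Delta_*=b\Delta,\qquad\theta=\tfrac{16}5\eta,\qquad a_0=\frac1{3T\Delta_*}.
\]
Then $\|H\|\le\Delta_*$ and $T\theta\Delta_*^2\le1/6$. As $e^s-1\le\frac{16}5s$ on $[0,2]$, the alarms of an update at $w$ satisfy
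\begin{equation}\label{eq:alarm}
\log\E\exp\Big(\sum_{\text{alarms }u}s_u\Big)\le\theta(Hs)_w\qquad\text{for all }s\in[0,2]^V.
\end{equation}

\subsection{The size of a search}\label{sec:size}

Let $Q_w$ be the number of queries to $w$ in a search, counted with repetitions, and let $|Q|=\sum_wQ_w$. The number of particles requested at $w$ is at most $TQ_w$ in a construction search, and at most $Q_w$ in a sampling search.

\begin{prop}[Search size]\label{prop:size}
For every $n\ge1$ there are nonnegative matrices with
\[
\|R_n\|\le2\theta\Delta_*,\qquad\|M_n\|\le\tfrac13,\qquad\|D_n\|\le2
\]
such that the following holds for all $h\in[0,1]^V$ and $a\in[0,a_0]^V$. The construction of an ideal particle $(\phi,\Lambda)$ at $v$ for time $n$ satisfies
\begin{equation}\label{eq:size1}
\log\E\exp\Big(T\langle a,Q\rangle+\sum_{u\in\Lambda}h_u\Big)\le(M_na+R_nh)_v,
\end{equation}
and an ideal sampling search on $J$ at time $n$ satisfies
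\begin{equation}\label{eq:size2}
\log\E\exp\langle a,Q\rangle\le\sum_{v\in J}(D_na)_v .
\end{equation}
In particular, all these searches terminate almost surely.
\end{prop}

\begin{proof}
We argue by induction on $n$. Let $R=R_{n-T}$, with $R=0$ if $n\le T$. Since
\[
\|TRH+\theta H^2\|\le(2T+1)\theta\Delta_*^2\le\tfrac12,
\]
the matrix $D=\sum_{k\ge0}(TRH+\theta H^2)^k$ has norm at most $2$. Put $y=D(Ta+\theta Hh)$. Then
\begin{equation}\label{eq:fixed}
y=Ta+TRHy+\theta H(h+Hy),
\end{equation}
and each coordinate of $Hy$ is at most $2\Delta_*(Ta_0+\theta\Delta_*)\le1$.

After $k$ queries have been processed, give weight $Ta_w$ to each processed query to $w$, weight $y_w$ to each pending query to $w$, and weight $h_u$ to each alarm at $u$ seen so far. Let $Z_k$ be the exponential of the total weight, held constant once the search has ended. We claim that $(Z_k)$ is a supermartingale.

Consider the processing of a query to $w$. If its slot is already open, $Z_k$ is multiplied by $e^{Ta_w-y_w}\le1$. Otherwise a slot with fresh content is opened as well. Each entry $u$ in the lists of its $T$ old particles adds weight $(Hy)_u$, and each alarm $u$ adds weight $(h+Hy)_u$. By the induction hypothesis and \eqref{eq:alarm}, the conditional mean of $Z_{k+1}/Z_k$ is at most
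\[
\exp\big(Ta_w-y_w+T(RHy)_w+\theta(H(h+Hy))_w\big),
\]
which equals $1$ by \eqref{eq:fixed}. This proves the claim.

Applying \eqref{eq:alarm} to slot $0$ gives $\log\E Z_0\le\theta(H(h+Hy))_v$. We drop the weights of the pending queries and let $k\to\infty$. Monotone convergence yields \eqref{eq:size1} with
\[
M_n=T\theta H^2D,\qquad R_n=\theta H+\theta^2H^2DH .
\]
These matrices satisfy $\|M_n\|\le2T\theta\Delta_*^2\le1/3$ and $\|R_n\|\le\theta\Delta_*(1+2\theta\Delta_*^2)\le2\theta\Delta_*$.

For a sampling search, put $D_n=\sum_{k\ge0}(R_nH)^k$ and $y=D_na$. Then $\|D_n\|\le2$, $Hy\le1$ and $y=a+R_nHy$. The same argument, with weight $a_w$ for processed queries, gives \eqref{eq:size2}. Termination follows by taking all coordinates of $a$ positive.
\end{proof}

\subsection{Exactness of ideal particles}\label{sec:exact}

We can now show that the recursion has no bias.

\begin{prop}[Exactness]\label{prop:exact}
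Ideal particles for time $n$ are $\pi_n$-reversible, and an ideal sampling search on $V$ at time $n$ returns a sample from $\pi_n$.
\end{prop}

\begin{proof}
Reversibility is clear for $n\le0$. Assume it for time $n-T$. We may fill all slots with independent contents before the search begins. Fix $z$ and $t\ge1$, draw $\mathbf x\sim\rho_z$ independently, and execute all of the slots $-t,\dots,0$. By (A), the state $\mathbf x$ that enters slot $0$ has law $\rho_z$, and it is independent of the content of that slot. By (C), the final value of $z^v$ equals $\phi'(z)$ whenever the search opens no slot before $-t$. The probability of this event tends to $1$ as $t\to\infty$.

The kernel of the new particle can therefore be described as follows: draw $\mathbf x\sim\rho_z$, apply the outer update, and forget $\mathbf x$. If $z\sim\pi_n$, then $(\mathbf x,z)\sim\rho$, so the states before and after the outer update are exchangeable. The same is then true of their $z$-components, which is the asserted reversibility.

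For a sampling search, start instead from an independent sample of $\pi_n$ at slot $-t$. Every slot preserves $\pi_n$, and we conclude in the same way.
\end{proof}

\subsection{Bounding the effect of shortages}\label{sec:stock}

We compare the algorithm with a \emph{reference filter}. In the latter, each stock is followed by an infinite \emph{reserve} of independent ideal particles, which is used when the stock is exhausted. The actual filter is obtained from the reference filter by replacing the map of each reserve particle at $w$ by the constant $x_\star^w$ and keeping its list. Searches are steered by lists and alarms only, so both filters open the same slots and make the same requests.

In the reference filter, the stocks for each time consist of independent ideal particles. Indeed, suppose that this is so for time $k$. The stocks and reserves for time $k$ then form independent i.i.d.\ sequences, one for each site. Each request takes the first unused term of a sequence that is selected on the basis of previously revealed variables. It therefore receives a fresh ideal particle. Consequently, the $N$ sampling searches at time $k$ and the $4N\card V$ construction searches at time $k+T$ are independent and ideal, which completes the induction. By Proposition \ref{prop:exact}, the outputs $\xi(1),\dots,\xi(N)$ of the reference filter at time $n$ are independent samples from $\pi_n$.

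\begin{lem}[Shortage]\label{lem:short}
Any given stock runs short with probability at most $e^{-2a_0N/3}$.
\end{lem}

\begin{proof}
Let $S$ be the total number of requests at $w$ for time $k$. Apply Proposition \ref{prop:size} with $a=a_0\mathbf 1_{\{w\}}$ and $h=0$. By independence of the searches,
\[
\log\E e^{a_0S}\le a_0\Big(N\sum_v(D_k)_{vw}+4N\sum_v(M_{k+T})_{vw}\Big)\le\tfrac{10}3a_0N .
\]
Markov's inequality gives $\PP[S>4N]\le e^{-2a_0N/3}$.
\end{proof}

In a large graph there will still be shortages somewhere. It remains to show that only nearby ones matter.

\begin{prop}[Coupling]\label{prop:couple}
Under {\rm(A)--(C)}, the bounds \eqref{eq:couple} and \eqref{eq:rate} hold with constants that depend only on $T$ and $\Delta$.
\end{prop}

\begin{proof}
Fix $i\le N$ and $v\in V$. In the $i$th sampling search of the reference filter at time $n$, the slots that can be reached from the initial query to $v$ form an ideal sampling search on $\{v\}$. Call the particles in these slots \emph{ancestors} of generation $0$. The particles used in the construction of generation $j$ form generation $j+1$. If no ancestor was taken from a reserve, then $\hat x_n^v(i)=\xi^v(i)$.

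By Jensen's inequality and Proposition \ref{prop:size}, the mean numbers of requests in construction and sampling searches are bounded by the entries of $M_k$ and $D_k$, respectively. Whether a slot is opened depends only on later slots, and is thus independent of its content. Hence the mean number of ancestors of generation $j$ at $w$ is at most
\[
(D_nM_nM_{n-T}\cdots M_{n-(j-1)T})_{vw},
\]
where $M_k=0$ for $k\le0$. This matrix has norm at most $2\cdot3^{-j}$. For an integer $l\ge1$, the probability that some ancestor has generation at least $l$, or lies at distance greater than $rl$ from $v$, is therefore at most $2\cdot3^{-l}+3b^{-l}\le5b^{-l}$.

Outside this event, an ancestor from a reserve requires a shortage in one of at most $l\Delta^l\le(2\Delta)^l$ stocks, and this collection of stocks does not depend on $i$. By Lemma \ref{lem:short},
\[
\PP[\hat x_n^v(i)\ne\xi^v(i)\text{ for some }i]\le5Nb^{-l}+(2\Delta)^le^{-2a_0N/3}.
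\]
With $l=\lceil a_0N/(3\log2\Delta)\rceil$, both terms are exponentially small in $N$. Summing over $v\in J$ proves \eqref{eq:couple}. Finally, for $|f|\le1$ the average of the $f(\xi(i))$ has standard deviation at most $N^{-1/2}$, and it differs from $\hat\pi_n(f)$ by at most $2$ when the coupling fails. This gives \eqref{eq:rate}.
\end{proof}

\subsection{Bounding the cost}\label{sec:cost}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only the cost remains to be bounded. Implicit constants depend only on $\Delta$. By \eqref{eq:size1}, each construction satisfies
\begin{equation}\label{eq:expmom}
\E\,e^{|\Lambda'|+a_0|Q|}\le e .
\end{equation}
The depth of the tree of an old particle is at most the length of its list, and each list entry and each alarm generates a query. The opened slots can therefore be executed in time $O(1+|Q|)$ for any given outcomes of the $|\Lambda'|$ comparisons that involve $z$. Doing this for all outcomes builds the new tree in time and space $O(2^{|\Lambda'|}(1+|Q|))$. This quantity has bounded mean by \eqref{eq:expmom}.

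A sampling search on $V$ takes time $O(|Q|)$, and $\E|Q|\le2\card V$ by \eqref{eq:size2}. A blank requires on average at most $\sum_{j\ge0}3^{-j}$ searches, each of bounded mean cost. Blanks are generated afresh, and their number is at most the number of requests, whose mean is $O(N\card V)$ per time step. Adding these contributions completes the proof.
\end{proof}

\subsection{Strong dependence in time}\label{sec:spatial}

To prove Theorem \ref{thm:spatial}, we need updates that satisfy (A)--(C) under \eqref{eq:mix2}. They are based on the following form of the rejection coupler of \cite{MG98}.

\begin{lem}\label{lem:maps}
Let $\nu_1,\dots,\nu_m$ be probability measures and let $\delta\le q\le\delta^{-1}$. There is a random map $s_0\mapsto(s_1,\dots,s_m)$ whose value at each $s_0$ has law proportional to $\prod_{k=1}^mq(s_{k-1},s_k)\nu_k(ds_k)$. Outside an \emph{exceptional} event of probability $(1-\delta^2)^m$, the point $s_m$ does not depend on $s_0$. The mean cost of generating the map, and of evaluating it at a worst-case input, is bounded in terms of $m$ and $\delta$.
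\end{lem}

\begin{proof}
Let $\bar\nu_k$ be the first marginal of the probability measure proportional to $\nu_k(ds_k)\prod_{j>k}q(s_{j-1},s_j)\nu_j(ds_j)$. It can be sampled by rejection from the product of the $\nu_j$, with acceptance probability at least $\delta^{2m}$. The required law is that of the Markov chain with transitions proportional to $q(s_{k-1},\cdot)\bar\nu_k$.

For each $k$, draw independent pairs $(\zeta,U)$ with $\zeta\sim\bar\nu_k$ until $U\le\delta^2$. Let $s_k$ be the first $\zeta$ in this sequence for which $U\le\delta q(s_{k-1},\zeta)$. This is rejection sampling from the correct transition. If one of the $m$ sequences has length one, then $s_m$ does not depend on $s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spatial}]
Choose $T\ge2$, and then $\varepsilon_0<1$, so that $24T\Delta^2\eta\le1$ for all $\varepsilon\ge\varepsilon_0$, where
\[
\eta=(T+1)(1-\delta^2)^{T-1}+T(1-\varepsilon^{2T}).
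\]
Write $\nu_k^w=\gamma^w_{n-T+k}$. Then $\rho\propto\prod_u\Phi^u\cdot\rho^0$, where
\[
\rho^0=\pi_{n-T}(dx_0)\prod_{w}\prod_{k=1}^Tq^w(x_{k-1}^w,x_k^w)\nu_k^w(dx_k^w),\qquad
\Phi^u=\prod_{k=1}^T\frac{p^u(x_{k-1},x_k^u)}{q^u(x_{k-1}^u,x_k^u)}.
\]
The function $\Phi^u$ depends only on $\mathbf x^{\cN(u)}$ and $z^u$, and the ratio of any two of its values is at least $\varepsilon^{2T}$.

\emph{Outer update at $v$.} Propose new values of $(x_1^v,\dots,x_T^v)$ from their conditional law under $\rho^0$, by applying the map of Lemma \ref{lem:maps} to $x_0^v$. Accept by the rule of Lemma \ref{lem:metro} with factors $\Phi^u$, $u\in\cN(v)$. There is an alarm at $u$ if the uniform variable for $\Phi^u$ exceeds $\varepsilon^{2T}$. There is also an alarm at $v$ if the map is exceptional.

\emph{Inner update at $w$.} Perform $T$ independent steps of the following kind. Propose a new $x_0^w$ using an old particle. Propose a new $(x_1^w,\dots,x_{T-1}^w)$ from
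\[
\sigma_z^w\propto\prod_{k=1}^{T-1}q^w(x_k^w,x_{k+1}^w)\nu_k^w(dx_k^w),
\]
by applying Lemma \ref{lem:maps} backward in time, starting from $x_T^w=z^w$. Accept the joint proposal by the rule of Lemma \ref{lem:metro} with factors $q^w(x_0^w,x_1^w)$ and $\Phi^u$, $u\in\cN(w)$. There is an alarm at $u$ if one of the $T$ uniform variables for $\Phi^u$ exceeds $\varepsilon^{2T}$. There is also an alarm at $w$ if one of the $T$ maps is exceptional, or if all $T$ uniform variables for $q^w$ exceed $\delta^2$. In both updates, a site receives at most one alarm.

The outer proposal is reversible for $\rho^0$, and the inner proposal is reversible for $\pi_{n-T}\otimes\bigotimes_{w'}\sigma_z^{w'}$. The factors that are omitted from the tests are unchanged by the proposals. Thus Lemma \ref{lem:metro} gives (A), and (B) follows from the choice of $\eta$.

To verify (C), consider first an update at $w$ that has an alarm. It queries $w$, the sites read by its old particles, and the sites read by every test $\Phi^u$ that can fail. It reads $z$ only at $w$ and at its alarms. The site $w$, and all sites where it reads more than $x_0$, belong to $\cN(\Lambda')$.

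An outer update without alarms sets $z^v$ to a constant. In an inner update without alarms, all tests $\Phi^u$ are passed, the proposed values of $x_1^w$ do not depend on $z$, and one of the $T$ steps is accepted regardless of the state. If $w$ is not queried, then no old particle reads $x_0^w$, so this step erases the previous value of $\mathbf x^w$. Whether or not $w$ is queried, the final $(x_0^w,x_1^w)$ is therefore a function of $(x_0,x_1)$ at the queried sites, and the final $\mathbf x^w$ is a function of these and $z^w$. This proves the first part of (C).

By induction over the opened slots, the same observations show that the value of $(x_0^w,x_1^w)$ produced by a slot depends on $z$ only through $z^{\cN(\Lambda')}$, and that of $\mathbf x^w$ only through $z^{\cN(\Lambda')}$ and $z^w$. As slot $0$ queries only sites of $\cN(\Lambda')$, the second part of (C) follows. Proposition \ref{prop:couple} now gives the error bounds.

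Finally, we store a particle as its opened slots, together with their random maps and old particles. One evaluation of the particle evaluates each of these once. Its size and evaluation time are thus bounded by the sum, over the particle and its ancestors, of the costs of their slots. The mean number of ancestors is at most $\sum_{j\ge1}3^{-j}$. Each contributes a bounded mean cost by \eqref{eq:expmom} and Lemma \ref{lem:maps}, because the content of a slot is independent of the event that it is opened. The cost bound follows as in Section \ref{sec:cost}.
\end{proof}

\section{Proof of Theorem \ref{thm:mrf}}

\subsection{The cluster expansion}

Let $\gamma$ be a product probability measure on $\bbX$. Consider a finite family of \emph{terms} $t$, each with a nonempty support $S_t\subseteq V$ of size $|t|$ and a bounded function $f_t$ of $x^{S_t}$. A \emph{polymer} $P$ is a nonempty set of terms that is connected under overlap of supports. Its weight is $\zeta(P)=\gamma(\prod_{t\in P}f_t)$. Expanding the product shows that $Z=\gamma(\prod_t(1+f_t))$ is the sum of $\prod_P\zeta(P)$ over all families of polymers with disjoint supports.

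For a sequence $\Gamma=(P_1,\dots,P_k)$ of polymers, write $\zeta^\Gamma=\prod_j\zeta(P_j)$, and let $\omega(\Gamma)$ be its Ursell coefficient. This is $1/k!$ times the sum of $(-1)^{\#\text{edges}}$ over the connected spanning subgraphs of the overlap graph of $P_1,\dots,P_k$. We use the Koteck\'y--Preiss theorem \cite{KP86} in the form of \cite[Proposition 5.3 and Theorem 5.4]{FV17}: if $|\zeta|\le\bar\zeta$ and a function $a>0$ satisfies
\[
\sum_{P\text{ overlapping }P'}\bar\zeta(P)e^{a(P)}\le a(P')\qquad\text{for all }P',
\]
then $\sum_{\Gamma\ni P}|\omega(\Gamma)|\bar\zeta^\Gamma\le\bar\zeta(P)e^{a(P)}$ for all $P$, and $\log Z=\sum_\Gamma\omega(\Gamma)\zeta^\Gamma$.

Given numbers $u_t\ge0$, write $u^\Gamma=\prod_j\prod_{t\in P_j}u_t$.

\begin{lem}\label{lem:kp}
Suppose that $\sum_{t:v\in S_t}u_te^{2|t|}\le1$ for every $v$. Then for every term $t$,
\[
\sum_{\Gamma\text{ containing }t}|\omega(\Gamma)|\,u^\Gamma\le u_te^{2|t|}.
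\]
If moreover $|f_t|\le u_t$ for all $t$, then $\log Z=\sum_\Gamma\omega(\Gamma)\zeta^\Gamma$.
\end{lem}

\begin{proof}
Take $\bar\zeta(P)=\prod_{s\in P}u_s$ and $a(P)=\sum_{s\in P}|s|$. Let $F_k(t)$ be the sum of $\bar\zeta(P)e^{a(P)}$ over the polymers that have a spanning tree of height at most $k$ rooted at $t$. Then $F_0(t)=u_te^{|t|}$, and removing the root gives
\[
F_k(t)\le u_te^{|t|}\prod_{s:\,S_s\cap S_t\ne\varnothing}(1+F_{k-1}(s)).
\]
By induction, $F_k(t)\le u_te^{2|t|}$ for all $k$, so $\sum_{P\ni t}\bar\zeta(P)e^{a(P)}\le u_te^{2|t|}$. Summing over the terms that overlap $P'$ verifies the Koteck\'y--Preiss condition, and both claims follow.
\end{proof}

Now let $\mu\propto\exp(\sum_BW_B)\gamma$, where $W_B$ depends only on $x^B$, and fix $z\in\bbX$. We use two kinds of terms. A \emph{set term} $B$ has support $B$ and $f_B=e^{W_B}-1$. A \emph{site term} $w$ has support $\cN(w)$ and $f_w=p^w(\cdot,z^w)-1$, so that $|f_w|\le\eta_0:=\varepsilon^{-1}-1$. Let $A(\Gamma)$ be the set of site terms that occur in $\Gamma$. Whenever Lemma \ref{lem:kp} applies, $\log\mu(\prod_{w\in A}p^w(\cdot,z^w))$ is the sum of $\omega(\Gamma)\zeta^\Gamma$ over all $\Gamma$ with $\varnothing\ne A(\Gamma)\subseteq A$. By M\"obius inversion,
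\begin{equation}\label{eq:pot}
W_A^\mu(z)=\sum_{\Gamma:\,A(\Gamma)=A}\omega(\Gamma)\zeta^\Gamma .
\end{equation}
If $G$ is disconnected, sets with $\ell(A)=\infty$ carry zero potential throughout, by \eqref{eq:pot}, and we omit them.

\subsection{Decay of the potential}

Write $W_{n,A}=W_A^{\pi_{n-1}}$ for the potential of $\pi_n$, with $W_{0,A}=0$.

\begin{prop}\label{prop:decay}
For all $n$ and $v$, we have $\sum_{A\ni v}e^{K\ell(A)+2\card A}\|W_{n,A}\|_\infty\le1/4$. In particular, $|W_{n,A}|\le c_A$.
\end{prop}

\begin{proof}
Assume the claim for $n$, and take $\mu=\pi_n$. Put
\[
u_B=2e^{K\ell(B)}\|W_{n,B}\|_\infty,\qquad u_w=\eta_0e^{K\Delta+2}.
\]
The sum in the hypothesis of Lemma \ref{lem:kp} is at most $1/2+1/4$. Let $\omega(\Gamma)\ne0$ and $A(\Gamma)=A$. Enlarge each set term $B$ of $\Gamma$ to a connected set of size $\ell(B)$. The union of these sets with the $\cN(w)$, $w\in A$, is connected, so $\ell(A)\le\sum_B\ell(B)+\Delta\card A$. It follows that $e^{K\ell(A)+2\card A}|\zeta^\Gamma|\le u^\Gamma$. By \eqref{eq:pot} and Lemma \ref{lem:kp}, the sum at time $n+1$ is at most $u_ve^{2\Delta}=1/(4\Delta)$.
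\end{proof}

\subsection{Bounding the error}

Let $\hat W_{n,A}$ be the potential of $\mu_n$ in \eqref{eq:mrf}, with $\mu_0=\delta_{x_\star}$ and $\hat W_{0,A}=0$. Write $\|\cdot\|_2$ for the $L^2$-norm with respect to the randomness of the algorithm, and set
\[
e_{n,A}=\sup_z\|\hat W_{n,A}(z)-W_{n,A}(z)\|_2,\qquad\cE_n=\max_v\sum_{A\ni v}e^{2\card A}e_{n,A}.
\]

\begin{prop}[Contraction]\label{prop:contract}
For all $n$, $v$ and $J$,
\begin{gather}
\sum_{A\ni v}e^{2\card A}\sup_z\|W_A^{\mu_n}(z)-W_A^{\pi_n}(z)\|_2\le\tfrac12\cE_n,\label{eq:c1}\\
\tn{\mu_n-\pi_n}_J\le64\card J\;\cE_n.\label{eq:c2}
\end{gather}
\end{prop}

\begin{proof}
We may assume $\cE_n>0$. Let $\hat\zeta$ and $\zeta$ be the polymer weights for the potentials $\hat W_n$ and $W_n$, with the same nonrandom product measure $\gamma$. In both cases the set terms are bounded by $u_B=2c_B$. Suppose that the remaining terms are common to both and are bounded by numbers $u_t$. Replacing one factor at a time gives
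\begin{equation}\label{eq:path}
|\hat\zeta^\Gamma-\zeta^\Gamma|\le\sum_B2\gamma(|\hat W_{n,B}-W_{n,B}|)\,\frac{\partial u^\Gamma}{\partial u_B}.
\end{equation}
Put $\tilde u_B=u_B+e_{n,B}/(4\cE_n)$, and $\tilde u_t=u_t$ for the remaining terms. By Minkowski's inequality, the $L^2$-norm of the right side of \eqref{eq:path} is at most
\[
\sum_B2e_{n,B}\frac{\partial u^\Gamma}{\partial u_B}\le8\cE_n\tilde u^\Gamma .
\]
There are at most $(e\Delta)^k$ connected sets of size $k$ that contain $v$, and hence at most $(2e\Delta)^k$ sets $A\ni v$ with $\ell(A)=k$. Therefore
\begin{equation}\label{eq:count}
\sum_{A\ni v}e^{-L\ell(A)}\le\tfrac12 .
\end{equation}
As $K\ge L$, we obtain $\sum_{B\ni v}\tilde u_Be^{2\card B}\le1/4+1/4$.

To prove \eqref{eq:c1}, take the site terms as the remaining terms. We absorb the factor $e^{2\card A}$ by raising $u_w$ from $\eta_0$ to $\eta_0e^2$. Lemma \ref{lem:kp} applies to $\tilde u$, and by \eqref{eq:pot} the left side of \eqref{eq:c1} is at most $8\cE_n\eta_0e^{2+2\Delta}\le2e^{-K}\cE_n\le\cE_n/2$.

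To prove \eqref{eq:c2}, let $\mu'$ and $\pi'$ be the probability measures with potentials $\hat W_n$ and $W_n$ relative to $\gamma$. Take a single remaining term $u_*f$, where $u_*=e^{-2}/2$ and $|f|\le1$ depends only on site $v$. Then $\log\mu'(1+u_*f)$ is the sum of $\omega(\Gamma)\hat\zeta^\Gamma$ over the $\Gamma$ that contain this term, and likewise for $\pi'$. The right side of \eqref{eq:path} does not depend on $f$, so Lemma \ref{lem:kp} gives
\begin{equation}\label{eq:onesite}
\Big\|\sup_f|\mu'(f)-\pi'(f)|\Big\|_2\le\frac{1+u_*}{u_*}\cdot8\cE_nu_*e^2\le64\cE_n .
\end{equation}
Now enumerate $J=\{v_1,v_2,\dots\}$. The total variation distance between the marginals of $\mu_n$ and $\pi_n$ on $J$ is at most the sum over $j$ of the $\pi_n$-average of the distance between their conditional laws at $v_j$ given the sites $v_1,\dots,v_{j-1}$. Conditioning replaces some factors of $\gamma_n$ by point masses, so \eqref{eq:onesite} applies to each of these distances. Minkowski's inequality gives \eqref{eq:c2}.
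\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mrf}]
The product $\prod_{w\in B}p^w$ lies between $\varepsilon^{\card B}$ and $\varepsilon^{-\card B}$. As $\hat\pi_n$ is an empirical measure of $\mu_n$, this implies
\[
\|W_A^{\hat\pi_n}(z)-W_A^{\mu_n}(z)\|_2\le\sum_{B\subseteq A}\frac{\varepsilon^{-2\card B}}{\sqrt N}\le\frac{e^{\card A}}{\sqrt N}.
\]
By Proposition \ref{prop:decay}, the map $[\,\cdot\,]_A$ cannot increase the distance to $W_{n+1,A}$. We use \eqref{eq:c1} and \eqref{eq:count} for $\ell(A)\le m$, and Proposition \ref{prop:decay} for $\ell(A)>m$. This yields
\[
\cE_{n+1}\le\tfrac12\cE_n+\frac{e^{(L+3)m}}{\sqrt N}+e^{-K(m+1)}\le\tfrac12\cE_n+2N^{-\chi}.
\]
As $\cE_0=0$, we have $\cE_n\le4N^{-\chi}$ for all $n$. The error bound follows from \eqref{eq:c2} and $\tn{\mu_n-\hat\pi_n}_J\le N^{-1/2}$. The lower bound on $\chi$ holds because the definitions of $K$ and $L$ give $\Delta(K+L+3)\ge\log\frac1{1-\varepsilon}$.

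To sample from $\mu_n$, use a backward search in which a slot at $v$ proposes from $\gamma_n^v$ and applies Lemma \ref{lem:metro} with factors $e^{\hat W_{n,A}}$, where $A\ni v$ and $\ell(A)\le m$. There are at most $e^{Lm}\le\sqrt N$ such factors. The test for $A$ has to be evaluated only if its uniform variable exceeds $e^{-2c_A}$. In that case it queries the sites of $A$ and costs $O(N2^{\card A}\card A)$ operations. By \eqref{eq:count}, a slot has mean cost $O(N)$ and sends on average at most $1/4$ queries. The search thus opens $O(\card V)$ slots on average, and it is exact by the argument of Proposition \ref{prop:exact}. Running it $N$ times gives the stated cost.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

\subsection{The model}

Let $m\ge1$ be the smallest integer with $N(2\lambda^4)^{m-1}\le1$, and let $n=m+1$. Take for $G$ the binary tree of depth $m$ with root $o$, and let $r=1$. Then $\Delta\le4$ and $\card V<2^{m+1}\le8N$.

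Each site carries two spins $(\sigma^v,\tau^v)\in\{-1,0,1\}^2$. The measure $\psi^v$ is uniform on $\{\pm1\}^2$, and all spins are $0$ at time $0$. Writing $z^v=(\sigma',\tau')$, set
\[
p^o=1+\lambda\tau^o\tau',\qquad p^v=1+\lambda\sigma^{\mathrm{parent}(v)}\sigma'\quad(v\ne o).
\]
Then \eqref{eq:mix} holds. Observations take values in $\{0,\pm1,\pm2\}$, with densities
\[
g^v(\cdot,0)=1,\qquad g^v(\cdot,\pm1)=1\pm\sigma^v/2,\qquad g^v(\cdot,\pm2)=1\pm\sigma^v\tau^v/2
\]
relative to the uniform distribution. The two observation sequences have $Y_1^o=\pm2$, have $Y_n^v=1$ at every leaf $v$, and vanish otherwise. Denote the corresponding filters by $\pi_k^\pm$, and let $f=\tau^o$.

Write $\E_0$ for expectation under the unconditioned signal. Under this law, the spins $\sigma^v_{1+d(o,v)}$ form the broadcast process on the tree, with uniform root $\sigma:=\sigma_1^o$ and correlation $\lambda$ along each edge. The spins $(\tau_k^o)_{k\ge1}$ form an independent stationary symmetric Markov chain with correlation $\lambda$. All other spins are independent of these two families.

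\subsection{The samples do not distinguish the two sequences}

Let $m_k$ be the conditional mean of $\sigma$ given level $k$ of the broadcast process. We recall the proof of the bound $\E_0m_k^2\le(2\lambda^2)^k$; see \cite{EKPS00}. Let $a$ and $b$ be $\lambda$ times the values of $m_{k-1}$ in the two subtrees of the root. Then $m_k=(a+b)/(1+ab)$, and the pair $(a,b)$ has density $1+ab$ relative to the product of its symmetric marginals. Averaging over the sign of $b$, we find
\[
\frac12\Big[\frac{(a+b)^2}{1+ab}+\frac{(a-b)^2}{1-ab}\Big]=\frac{a^2+b^2-2a^2b^2}{1-a^2b^2}\le a^2+b^2 .
\]
Thus $\E_0m_k^2\le2\lambda^2\E_0m_{k-1}^2$, as required.

The density of $\pi_m^\pm$ relative to the unconditioned law of $X_m$ is $1\pm h$, where
\[
h=\tfrac12\E_0[\sigma\tau_1^o\,|\,X_m]=\tfrac12\lambda^{m-1}\tau_m^o\,m_{m-1},\qquad\E_0h^2\le\tfrac14(2\lambda^4)^{m-1}\le\frac1{4N}.
\]
The Hellinger affinity of $(\pi_m^+)^{\otimes N}$ and $(\pi_m^-)^{\otimes N}$ is therefore $(\E_0\sqrt{1-h^2})^N\ge1-N\E_0h^2\ge3/4$. By the Cauchy--Schwarz inequality, the minimum of these two measures has mass at least $\frac12(3/4)^2>1/4$.

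\subsection{The next filter does}

Let $F=\prod_{\text{leaves }v}(1+\sigma_n^v/2)$ be the likelihood of $Y_n$. Integrating out one level at a time shows that $\E_0[F\,|\,\sigma]\propto1+s_m\sigma$, where
\[
s_0=\tfrac12,\qquad s_{k+1}=\frac{2\lambda s_k}{1+\lambda^2s_k^2}\ge\tfrac85\lambda s_k .
\]
Consequently,
\[
\pi_n^\pm(f)=\frac{\E_0[\tau_n^o(1\pm\sigma\tau_1^o/2)F]}{\E_0[(1\pm\sigma\tau_1^o/2)F]}=\pm t,\qquad t=\tfrac12\lambda^ms_m\ge\tfrac14\big(\tfrac85\lambda^2\big)^m .
\]
The two sequences have the same $Y_n$, and $|\hat f-t|+|\hat f+t|\ge2t$. By the previous subsection, the two risks add up to at least $t/2$, so one of them is at least $t/4$. Since $m<2+\log N/\log(1/(2\lambda^4))$, we have
\[
\frac t4\ge\frac{\lambda^4}7N^{-\chi'},\qquad
\chi'=\frac{\log(5/(8\lambda^2))}{\log(1/(2\lambda^4))}=\frac12-\frac{\log(32/25)}{2\log(1/(2\lambda^4))}\le\frac12-\frac1{33\log(1/\lambda)} .
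\]
This proves Theorem \ref{thm:lower}. \qed

\end{document}
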